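\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,url}

\title[The sandwich method below polynomial time]{The sandwich method for finite promise CSPs fails below polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\newcommand{\rs}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Imp}{\mathsf{Imp}}
\newcommand{\boxp}{\mathbin{\square}}

\begin{document}

\begin{abstract}
A promise constraint satisfaction problem can be solved by solving the CSP of any sandwich of its template. We prove that this method can miss the true complexity of the problem by a wide margin, even when infinite sandwiches are allowed. For every $k$ we construct a finite template whose promise problem is solvable in space $O(\log n\cdot\log^{(k)}n)$, and in $\NC^2$, while the CSP of each of its sandwiches is $\Ptime$-hard.

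Hence, unless $\Ptime=\NC$, there is a finite promise CSP which is not log-space equivalent to the CSP of any sandwich. For the depth of monotone circuits we obtain an unconditional gap of $O(\log^2 n)$ versus $n^{\Omega(1)}$. The corresponding question for polynomial time remains open.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a relational structure $\rs A$ of finite signature, $\CSP(\rs A)$ asks whether a given finite structure $\rs Z$ has a homomorphism to $\rs A$, in symbols $\rs Z\to\rs A$. A \emph{finite promise template} is a pair $(\rs S,\rs T)$ of finite structures with $\rs S\to\rs T$. Its \emph{promise CSP}, denoted by $\PCSP(\rs S,\rs T)$, is the task of accepting every finite $\rs Z$ with $\rs Z\to\rs S$ and rejecting every finite $\rs Z$ with $\rs Z\not\to\rs T$. On the remaining inputs, either answer is allowed.

The standard way of solving a promise CSP is to solve an ordinary CSP instead. We first recall the question of whether anything is lost in doing so, and then state our answer. Most definitions are collected in Section~\ref{sect:notation}; for background on promise CSPs we refer to~\cite{BBKO} and the survey~\cite{KO}.

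\subsection{The sandwich question}

A \emph{sandwich} of $(\rs S,\rs T)$ is a structure $\rs A$, finite or infinite, such that $\rs S\to\rs A\to\rs T$. Every algorithm for $\CSP(\rs A)$ is, without any change, an algorithm for $\PCSP(\rs S,\rs T)$. This method was developed by Brakensiek and Guruswami~\cite{BG}. The best known example is the promise problem of 1-in-3-SAT versus not-all-equal-SAT, which is solved by the sandwich
\[
(\rs Z;\ \{(x,y,z): x+y+z=1\})
\]
on the integers. Barto~\cite{Barto} showed that all finite sandwiches of this template have an $\NP$-complete CSP, so infinite ones cannot be dispensed with. Once they are admitted, it is natural to ask whether the method is always optimal.

\begin{question}\label{q:sandwich}
Does every finite promise template $(\rs S,\rs T)$ have a sandwich whose CSP is no harder than $\PCSP(\rs S,\rs T)$?
\end{question}

This is usually asked for polynomial time: does every tractable finite promise CSP have a tractable sandwich~\cite{KO}? Since the passage to a sandwich costs nothing, the question is equally meaningful for other resources. In particular, it can be asked up to log-space reductions, which are the reductions provided by the algebraic theory of~\cite{BBKO}.

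\subsection{Earlier work}

At the bottom of the complexity scale the answer is positive: Mottet~\cite{Mottet24} proved that a finite promise CSP solvable in first-order logic has a finite sandwich with a first-order definable CSP. The negative results known to us restrict the sandwich. They show that tractable sandwiches may have to be large~\cite{KMZ}, or infinite~\cite{Barto,AB,Mottet25,PRSSW}, or that their CSPs cannot be chosen from the logic GMSNP~\cite{GP}.

The difficulty with unrestricted sandwiches is that they have almost no structure. Their CSPs are precisely the classes of finite structures which solve the promise problem and are closed under disjoint unions and homomorphic preimages. A negative answer to Question~\ref{q:sandwich} therefore needs an algorithm which gains something from \emph{not} respecting homomorphisms, together with a lower bound against all algorithms which do respect them.

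\subsection{The result}

We provide both. Write $\log^{(k)}$ for the $k$ times iterated logarithm, and $n$ for the number of elements of the input.

\begin{theorem}\label{thm:main}
There is a three-element structure $\rs T$, and for every $k\geq 1$ a finite structure $\rs S_k\to\rs T$, with the following properties.
\begin{itemize}
\item[(i)] $\PCSP(\rs S_k,\rs T)$ is solvable in deterministic space $O(\log n\cdot\log^{(k)}n)$. It is also solvable by log-space uniform monotone circuits of polynomial size and depth $O(\log^2 n)$, and hence in $\NC^2$.
\item[(ii)] For every sandwich $\rs A$ of $(\rs S_k,\rs T)$, the problem $\CSP(\rs A)$ is $\Ptime$-hard under log-space reductions, and monotone circuits for it require depth $n^{\Omega(1)}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Question~\ref{q:sandwich} has a negative answer for the depth of monotone circuits. It has a negative answer for parallel time unless $\Ptime=\NC$. It has a negative answer for log-space reductions unless $\Ptime$ is contained both in $\NC^2$ and in $\mathrm{DSPACE}(\log n\cdot\log^{(k)}n)$ for every $k$.
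\end{corollary}

We stress that we do not decide the question for polynomial time. Our templates do have tractable sandwiches, and Section~\ref{sect:disc} explains where the construction stops.

\subsection{Outline and proof strategy}

The structure $\rs S_k$ is a product of the template of Horn-SAT with a hypergraph. The structure $\rs T$ allows a solution to leave variables undefined, provided that no hyperedge is left entirely undefined.

The algorithm runs unit propagation for only $m=O(\log^{(k)}n)$ rounds. Stopping after round $1,\ldots,m$ gives $m$ partial solutions whose sets of undefined variables are disjoint, as in Baker's shifting technique~\cite{Baker}. They are patched together along an $m$-colouring of the hyperedges. So few colours suffice because of a hypergraph version of the arc digraph construction~\cite{HE}. That construction also underlies the colour reduction of Cole and Vishkin~\cite{CV}, and was brought to promise CSPs in~\cite{KOWZ}.

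A sandwich cannot stop early in this way. If it accepts a single unsatisfiable Horn instance, then it has to colour hypergraphs with a number of colours which depends only on that instance, and not on $n$. Colouring $2$-colourable hypergraphs with a constant number of colours is $\NP$-hard by the theorem of Dinur, Regev, and Smyth~\cite{DRS}. For the monotone lower bound we need a simpler reduction than theirs, and obtain one from a \emph{loop lemma} for iterated gadgets.

The templates are defined in Section~\ref{sect:notation}, and the loop lemma is proved in Section~\ref{sect:loop}. Section~\ref{sect:main} contains the algorithm and the lower bound. In Section~\ref{sect:disc} we draw a further consequence and list what remains open.

\section{Definitions and Notation}\label{sect:notation}

The domain of a structure $\rs A$ is denoted by $A$, and $\rs A^\Lambda$ is its direct power with index set $\Lambda$. We write $[m]=\{1,\ldots,m\}$, and $e[i]$ for the $i$-th entry of a tuple $e$. From now on $\rs Z$ always denotes an input structure.

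\subsection{Closed classes}
A class $\cl C$ of finite structures is \emph{closed} if $\rs Z'\to\rs Z$ and $\rs Z\in\cl C$ imply $\rs Z'\in\cl C$, for all finite $\rs Z'$. It \emph{solves} $\PCSP(\rs S,\rs T)$ if it contains all finite $\rs Z$ with $\rs Z\to\rs S$ and no $\rs Z$ with $\rs Z\not\to\rs T$. If $\rs A$ is a sandwich, then the yes-instances of $\CSP(\rs A)$ form a closed class which solves the promise problem.

\subsection{Complexity}
A structure with domain $[n]$ is presented to a circuit by one bit for each potential tuple of each relation. \emph{Monotone circuits} consist of constants and binary AND and OR gates. They output $1$ in order to reject.

We use two standard facts about the equivalence relation generated by a given binary relation. It is computable in logarithmic space~\cite{Reingold}, and, by repeated squaring, by uniform monotone circuits of polynomial size and depth $O(\log^2n)$.

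\subsection{Horn instances}\label{sect:horn}
Let $\rs H$ be the structure on $\{0,1\}$ with the relations
\[
\One=\{1\},\qquad \Zero=\{0\},\qquad \Imp=\{0,1\}^3\setminus\{(1,1,0)\}.
\]
A \emph{Horn instance} is a finite structure $\rs X$ in this signature. Its elements are called \emph{variables}. A \emph{constraint} is a relation symbol together with a tuple from the corresponding relation of $\rs X$. A \emph{solution} is a homomorphism to $\rs H$, and $\rs X$ is \emph{satisfiable} if it has one.

The problem $\CSP(\rs H)$ is $\Ptime$-complete under log-space reductions~\cite{JL}. Deciding unsatisfiability of instances on $[n]$ with $\One=\{1\}$ and $\Zero=\{n\}$ is the problem GEN. Raz and McKenzie~\cite{RM} proved that, for some $\varepsilon>0$, monotone circuits for GEN have depth $\Omega(n^\varepsilon)$. The same therefore holds for $\CSP(\rs H)$.

\subsection{Hypergraphs and shifts}
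By a \emph{hypergraph} we mean a structure with a single relation $E$ of arity $8$, whose tuples are the \emph{hyperedges}. A \emph{loop} is a constant hyperedge. Let $\rs N_c$ be the hypergraph on $\{0,\ldots,c-1\}$ whose hyperedges are all non-constant tuples. A \emph{$c$-colouring} is a homomorphism to $\rs N_c$.

The \emph{shift} $\delta\rs Y$ of a hypergraph $\rs Y$ has the hyperedges of $\rs Y$ as its vertices. A tuple $(e_1,\ldots,e_8)$ of these is a hyperedge of $\delta\rs Y$ if
\[
e_1[1]=e_2[2]=\cdots=e_8[8].
\]
Clearly $\rs Y\to\rs Y'$ implies $\delta\rs Y\to\delta\rs Y'$. We set $\rs P_k:=\delta^k\rs N_2$.

In $\rs N_2$, every vertex occurs at every position of some hyperedge. This property passes from $\rs Y$ to $\delta\rs Y$: given $e$ and $i$, put $e_i=e$, and for $j\neq i$ choose $e_j$ with $e_j[j]=e[i]$. In particular, every $\rs P_k$ is non-empty.

\subsection{The templates}
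For a Horn instance $\rs X$ and a hypergraph $\rs Y$, let $\rs X\boxp\rs Y$ be the structure on $X\times Y$, in the signature $\{\One,\Zero,\Imp,E\}$, which carries a copy of $\rs X$ on each set $X\times\{y\}$, a copy of $\rs Y$ on each set $\{x\}\times Y$, and no other tuples. Homomorphisms $\rs X\to\rs X'$ and $\rs Y\to\rs Y'$ induce a homomorphism $\rs X\boxp\rs Y\to\rs X'\boxp\rs Y'$. We define
\[
\rs S_k:=\rs H\boxp\rs P_k .
\]
The structure $\rs T$ has the domain $T=\{0,1,\bot\}$ and the relations
\[
\One=\{1,\bot\},\quad \Zero=\{0\},\quad \Imp=T^3\setminus\{(1,1,0)\},\quad E=T^8\setminus\{(\bot,\ldots,\bot)\}.
\]
The first projection is a homomorphism $\rs S_k\to\rs T$.

\section{The Loop Lemma}\label{sect:loop}

We begin with the usual gadget which turns an instance of one problem into an instance of another by means of direct powers, cf.~\cite{BBKO}.

\begin{definition}\label{defn:gadget}
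The \emph{places} of a Horn instance $\rs X$ are its variables, its constraints, and one further place $*$. Every place $p$ has a non-empty set $\Lambda(p)$ of \emph{labels}. This is a singleton if $p=*$, the set $\{0,1\}$ if $p$ is a variable, and the corresponding relation of $\rs H$ if $p$ is a constraint.

An \emph{arrow} from $q$ to $p$ is a map $\pi\colon\Lambda(q)\to\Lambda(p)$ of one of three kinds:
\begin{itemize}
\item the identity, if $p=q$;
\item the unique map, if $p=*$;
\item the $\ell$-th projection, if $q$ is a constraint whose $\ell$-th variable is $p$.
\end{itemize}

For a finite hypergraph $\rs F$, the hypergraph $\rs F[\rs X]$ is obtained from the disjoint union of the powers $\rs F^{\Lambda(p)}$, over all places $p$, by identifying $g\in F^{\Lambda(p)}$ with $g\circ\pi\in F^{\Lambda(q)}$ for every arrow $\pi$ from $q$ to $p$.
\end{definition}

The place $*$ gives a homomorphism $\rs F\to\rs F[\rs X]$. A solution of $\rs X$ chooses a label at every place, compatibly with all arrows, and evaluation at these labels is a homomorphism $\rs F[\rs X]\to\rs F$. Satisfiable instances thus leave the chromatic number unchanged. We show that unsatisfiable ones, applied sufficiently often, force a loop in every quotient of bounded size.

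\begin{lemma}[The loop lemma]\label{lem:loop}
Let $\rs X_1,\rs X_2,\ldots$ be unsatisfiable Horn instances. Put $\rs F_0:=\rs N_2$ and $\rs F_d:=\rs F_{d-1}[\rs X_d]$. Then for every $c$ there is a $d$ such that $\rs F_d$ has no $c$-colouring.
\end{lemma}

As in~\cite{DRS} and its simplification in~\cite{ABP}, we extract short lists of labels from a colouring and then find two lists which are incompatible. That the second step can be done combinatorially, without the PCP theorem, is an insight of Barto and Kozik~\cite{BK}. With infinitely many instances at our disposal, a Baire category argument will do. We use the following terminology.

\begin{definition}
A \emph{word} is a sequence $p=(p_1,p_2,\ldots)$, where $p_i$ is a place of $\rs X_i$ and $p_i=*$ for all but finitely many $i$. Its labels are the elements of the finite set $\Lambda(p):=\prod_i\Lambda(p_i)$. A \emph{stem} is a finite initial segment of a word. An arrow between two words, or between two stems of equal length, consists of an arrow in each coordinate.

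A set $\cl P$ of words is \emph{dense above} a stem $s$ if all words in $\cl P$ begin with $s$, and every stem extending $s$ is an initial segment of some word in $\cl P$.
\end{definition}

\begin{definition}
A \emph{span} between stems $s,s'$ of length $d$ is a stem $w$ of length $d$ together with arrows $\pi$ from $w$ to $s$ and $\pi'$ from $w$ to $s'$. Spans between words are defined likewise.

Let $a,b$ be labels of words beginning with $s$ and $s'$, respectively. The span \emph{separates} $a$ from $b$ if there is an $i\leq d$ such that no $x\in\Lambda(w_i)$ satisfies both $\pi_i(x)=a_i$ and $\pi'_i(x)=b_i$.
\end{definition}

Suppose that we extend $s$ and $s'$, to stems of equal length or to words, so that in every new coordinate at least one of the two has the entry $*$. Then any span between $s$ and $s'$ extends as well: in a new coordinate, let $w_i$ be the other entry.

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
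Suppose that every $\rs F_d$ has a $c$-colouring $\chi_d$.\bigskip

\noindent\textit{Step 1}: We construct $c$-colourings $\chi_p$ of $\rs N_2^{\Lambda(p)}$, one for each word $p$, such that
\begin{equation}\label{eq:minor}
\chi_w(u\circ\pi)=\chi_p(u)
\end{equation}
for every arrow $\pi$ from $w$ to $p$ and every $u\colon\Lambda(p)\to\{0,1\}$.

For a stem $s$ of length $d$, define a homomorphism $f_s\colon \rs N_2^{\Lambda(s_1)\times\cdots\times\Lambda(s_d)}\to\rs F_d$ by recursion. For $d=0$ take the identity. For $d\geq1$, let $f_s(u)$ be the vertex of $\rs F_d$ represented at the place $s_d$ by
\[
\Lambda(s_d)\to F_{d-1},\qquad x\mapsto f_{(s_1,\ldots,s_{d-1})}(u(\,\cdot\,,x)).
\]
By induction on $d$ and the identifications in Definition~\ref{defn:gadget}, we have $f_w(u\circ\pi)=f_s(u)$ for every arrow $\pi$ from a stem $w$ to $s$.

For a word $p$ and $u\colon\Lambda(p)\to\{0,1\}$, the colour $\chi_d(f_{(p_1,\ldots,p_d)}(u))$ is defined for all large $d$. There are countably many pairs $(p,u)$ and finitely many colours. So we may pass to a subsequence of the indices $d$ along which each of these colours is eventually constant. Let $\chi_p(u)$ be the eventual value. Both being a colouring and~\eqref{eq:minor} are preserved in the limit.\bigskip

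\noindent\textit{Step 2}: Let $t:=c^2$. We apply Lemma~\ref{lem:list} below to each $\chi_p$. This gives functions $u^p_1,\ldots,u^p_4$ of one colour $\kappa(p)$, and labels $a^1(p),\ldots,a^t(p)\in\Lambda(p)$, such that the four functions take a common value only at labels from this list.\bigskip

\noindent\textit{Step 3}: If $\cl P$ is dense above $s$ and $s'$ extends $s$, then the words of $\cl P$ beginning with $s'$ are dense above $s'$. Moreover, if $\cl P$ is split into finitely many parts, then some part has a subset which is dense above an extension of $s$. Otherwise, we could extend $s$ to a stem with which no word of the first part begins, extend that stem so as to exclude the second part, and so on. The last stem would contradict the density of $\cl P$.\bigskip

\noindent\textit{Step 4}: We claim that for every $J\subseteq[t]^2$ there are stems $s,s'$ of equal length, a span between them, and sets $\cl P,\cl Q$ dense above $s$ and $s'$, respectively, such that
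\begin{itemize}
\item $\kappa$ is constant on $\cl P\cup\cl Q$, and
\item the span separates $a^i(p)$ from $a^j(q)$ for all $(i,j)\in J$, $p\in\cl P$, and $q\in\cl Q$.
\end{itemize}
For $J=\emptyset$, split the set of all words according to $\kappa$. Step~3 yields $\cl P=\cl Q$ and $s=s'$, and we take the span of identities.

Assume that we have such data for $J$, with stems of length $d-1$, and that we wish to add $(i,j)$. For every constraint $C$ of $\rs X_d$, apply Step~3 to the words of $\cl P$ which begin with $(s,C)$. We obtain a label $\alpha(C)\in\Lambda(C)$, a stem $s_C$ extending $(s,C)$, and a set $\cl P_C\subseteq\cl P$ dense above $s_C$, such that
\[
a^i(p)_d=\alpha(C)\quad\text{for all }p\in\cl P_C .
\]
Let $d'\geq d$ bound the lengths of all the $s_C$. For every variable $v$ of $\rs X_d$, apply Step~3 to the words of $\cl Q$ which begin with the stem $(s',v,*,\ldots,*)$ of length $d'$. We obtain $\beta(v)\in\{0,1\}$, an extension $s'_v$ of that stem, and a set $\cl Q_v\subseteq\cl Q$ dense above $s'_v$, such that
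\[
a^j(q)_d=\beta(v)\quad\text{for all }q\in\cl Q_v .
\]

Since $\rs X_d$ is unsatisfiable, the assignment $\beta$ violates some constraint $C$. The tuple $\alpha(C)$ does not, so there is an $\ell$ such that the $\ell$-th variable $v$ of $C$ has $\beta(v)\neq\alpha(C)[\ell]$. Our new stems are $s_C$, padded with entries $*$ to the length of $s'_v$, and $s'_v$. Our new sets consist of the words of $\cl P_C$ and of $\cl Q_v$ which begin with them.

In coordinate $d$, we extend the span by the place $C$, the identity, and the $\ell$-th projection. This separates $a^i(p)$ from $a^j(q)$. In the coordinates $d+1,\ldots,d'$ the second stem has the entry $*$, and beyond $d'$ the first one has. So the span extends to the full length of the new stems. The pairs from $J$ remain separated, and the claim follows.\bigskip

\noindent\textit{Step 5}: Take the data of Step~4 for $J=[t]^2$, and pick $p\in\cl P$. By density, there is a $q\in\cl Q$ which, beyond $s'$, has the entry $*$ wherever $p$ does not. The span therefore extends to a word $w$ with arrows $\pi$ to $p$ and $\pi'$ to $q$. Consider the eight functions
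\[
u_1^p\circ\pi,\ \ldots,\ u_4^p\circ\pi,\ u_1^q\circ\pi',\ \ldots,\ u_4^q\circ\pi'
\]
on $\Lambda(w)$. If they all took the same value at some $x$, then Step~2 would give $\pi(x)=a^i(p)$ and $\pi'(x)=a^j(q)$ for some $i,j$. This is impossible, since these two labels are separated. Hence the functions form a hyperedge of $\rs N_2^{\Lambda(w)}$. But by~\eqref{eq:minor}, $\chi_w$ gives all of them the colour $\kappa(p)=\kappa(q)$, a contradiction.
\end{proof}

It remains to supply the lists. The argument is the usual Fourier proof of Bogolyubov's lemma, see~\cite[Chapter~4]{TV}.

\begin{lemma}\label{lem:list}
Let $\Lambda$ be a non-empty finite set, and let $\{0,1\}^\Lambda$ be partitioned into at most $c$ classes. Then some class contains functions $u_1,\ldots,u_4$, not necessarily distinct, such that $u_1(x)=\cdots=u_4(x)$ for at most $c^2$ elements $x\in\Lambda$.
\end{lemma}
\begin{proof}
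We regard $\{0,1\}^\Lambda$ as a vector space over the field with two elements. Let $B$ be a class of density $\mu\geq 1/c$. Let $\widehat B(\xi)$ be the average of $1_B(u)(-1)^{\xi\cdot u}$ over all $u$, so that $\widehat B(0)=\mu$ and $\sum_\xi\widehat B(\xi)^2=\mu$. The set $\Xi:=\{\xi:\widehat B(\xi)^2\geq\mu^3\}$ contains $0$ and has at most $\mu^{-2}\leq c^2$ elements.

Solve the linear system $\xi\cdot z=0$, $\xi\in\Xi$, setting all free unknowns to $1$. The solution $z$ has at most $c^2$ zero entries. The probability that a uniformly random quadruple with sum $z$ lies in $B^4$ is
\[
\sum_\xi\widehat B(\xi)^4(-1)^{\xi\cdot z}\ \geq\ \mu^4-\sum_{\xi\notin\Xi}\widehat B(\xi)^4\ \geq\ \mu^4-\mu^3(\mu-\mu^2)\ >\ 0 .
\]
So there are $u_1,\ldots,u_4\in B$ with sum $z$. Wherever all four agree, $z$ is zero.
\end{proof}

\section{Proof of the main result}\label{sect:main}

We first record how the shift affects colourings, then give the algorithm, and finally derive the lower bound from the loop lemma.

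\begin{definition}
For a hypergraph $\rs Y$, let $\gamma\rs Y$ be the following hypergraph. Its vertices are obtained from $Y\times[8]$ by identifying $(y_1,1),\ldots,(y_8,8)$ for each hyperedge $(y_1,\ldots,y_8)$ of $\rs Y$. Its hyperedges are the images of the tuples $((y,1),\ldots,(y,8))$, where $y\in Y$.
\end{definition}

\begin{lemma}\label{lem:shift}
Let $\rs Y,\rs Y'$ be hypergraphs.
\begin{itemize}
\item[(a)] $\rs Y\to\delta\rs Y'$ if and only if $\gamma\rs Y\to\rs Y'$.
\item[(b)] If $\rs Y$ has an $m$-colouring, $m\geq 2$, then $\delta\rs Y$ has a $2^8\lceil\log_2m\rceil$-colouring.
\item[(c)] If $\delta\rs Y$ has a $c$-colouring, then $\rs Y$ has a $2^{8c}$-colouring.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Maps $h\colon Y\to (Y')^8$ correspond to maps $h'\colon Y\times[8]\to Y'$ via $h'(y,i)=h(y)[i]$. The values of $h$ are vertices of $\delta\rs Y'$ if and only if $h'$ sends all tuples $((y,1),\ldots,(y,8))$ to hyperedges. In that case, $h$ preserves hyperedges if and only if $h'$ respects the identifications.

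(b) Write the colours in binary. For a hyperedge $e$, let $j$ be the first bit position in which the colours of its entries do not all agree, and let $b\in\{0,1\}^8$ be the tuple of their $j$-th bits. Give $e$ the colour $(j,b)$. Suppose that all entries of a hyperedge $(e_1,\ldots,e_8)$ of $\delta\rs Y$ had the colour $(j,b)$. Then the $j$-th bit of the colour of the vertex $e_1[1]=\cdots=e_8[8]$ would equal each of $b[1],\ldots,b[8]$. But $b$ is not constant.

(c) Let $\chi$ colour $\delta\rs Y$. Give $y\in Y$ the colour $\{(i,\chi(e)): e\text{ a hyperedge},\ e[i]=y\}$. Suppose that all entries of a hyperedge $e$ had the same colour. This colour contains $(i,\chi(e))$ for every $i$. Hence for every $i$ there is a hyperedge $e_i$ with $e_i[i]=e[1]$ and $\chi(e_i)=\chi(e)$. Then $\chi$ is constant on the hyperedge $(e_1,\ldots,e_8)$ of $\delta\rs Y$, a contradiction.
\end{proof}

We turn to the algorithm. Fix $k\geq1$, and let $\rs Z$ be an input with $n\geq1$ elements. Put
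\[
m_0:=8^kn,\qquad m_{j+1}:=2^8\lceil\log_2m_j\rceil,\qquad m:=m_k=O(\log^{(k)}n).
\]
Let $\sim$ be the smallest equivalence relation on $Z$ under which the entries of each $E$-tuple are equivalent. Define $\approx$ in the same way from the $\Imp$-tuples. Let $\rs Y$ be the hypergraph on $Z/{\approx}$ whose hyperedges are the images of the $E$-tuples. Finally, put $D_0:=\emptyset$, and let $D_{j+1}$ be the union of all $\sim$-classes which meet
\[
D_j\ \cup\ \One\ \cup\ \{z: (x,y,z)\in\Imp\text{ for some }x,y\in D_j\}.
\]
The algorithm rejects if $\gamma^k\rs Y$ has a loop or if $D_m$ meets $\Zero$. Otherwise it accepts.

\begin{lemma}\label{lem:alg}
This algorithm solves $\PCSP(\rs S_k,\rs T)$.
\end{lemma}
\begin{proof}
Let $z\mapsto(h_1(z),h_2(z))$ be a homomorphism $\rs Z\to\rs H\boxp\rs P_k$. Then $h_1$ is constant on $\sim$-classes and preserves the three Horn relations. By induction it equals $1$ on every $D_j$, so $D_m$ avoids $\Zero$. The map $h_2$ is constant on $\approx$-classes and induces a homomorphism $\rs Y\to\delta^k\rs N_2$. By Lemma~\ref{lem:shift}(a) we get $\gamma^k\rs Y\to\rs N_2$, so $\gamma^k\rs Y$ has no loop. Thus $\rs Z$ is accepted.

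Conversely, assume that $\rs Z$ is accepted. The hypergraph $\gamma^k\rs Y$ has no loop and at most $m_0$ vertices, so it maps to $\rs N_{m_0}$. By Lemma~\ref{lem:shift}(a) and~(b),
\[
\rs Y\to\delta^k\rs N_{m_0}\to\rs N_m .
\]
Hence there is a map $\chi\colon Z\to[m]$ which is constant on every $\Imp$-tuple and on no $E$-tuple. Let $\rho(z)$ be the least $j$ with $z\in D_j$, or $\infty$ if there is none. Define
\[
h(z):=\begin{cases}1&\text{if }\rho(z)<\chi(z),\\ \bot&\text{if }\rho(z)=\chi(z),\\ 0&\text{if }\rho(z)>\chi(z).\end{cases}
\]
We check that $h$ is a homomorphism to $\rs T$.
\begin{itemize}
\item If $z\in\One$, then $\rho(z)=1\leq\chi(z)$, so $h(z)\in\{1,\bot\}$.
\item If $z\in\Zero$, then $\rho(z)>m\geq\chi(z)$, so $h(z)=0$.
\item Let $(x,y,z)\in\Imp$, and let $j$ be the common value of $\chi$ on this tuple. If $h(x)=h(y)=1$, then $x,y\in D_{j-1}$. Hence $z\in D_j$ and $h(z)\neq0$.
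\item On an $E$-tuple, $\rho$ is constant and $\chi$ is not. So the two differ at some entry, and this entry is not sent to $\bot$.\qedhere
\end{itemize}
\end{proof}

The lower bound uses nothing about a sandwich except that its CSP is a closed class.

\begin{lemma}\label{lem:hard}
Let $\cl C$ be a closed class which solves $\PCSP(\rs S_k,\rs T)$. Then one of the following is a reduction from $\CSP(\rs H)$ to $\cl C$:
\begin{itemize}
\item the map $\rs X\mapsto\rs X\boxp\rs P_k$;
\item the map $\rs X\mapsto\rs X_0\boxp\delta^k(\rs F[\rs X])$, for some fixed non-empty Horn instance $\rs X_0$ and some fixed finite hypergraph $\rs F$ with $\rs N_2\to\rs F$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\rs X$ is satisfiable, then $\rs X\boxp\rs P_k\to\rs S_k$, and so $\rs X\boxp\rs P_k\in\cl C$. If the first map is not a reduction, there must therefore be an unsatisfiable $\rs X_0$ with $\rs X_0\boxp\rs P_k\in\cl C$. Let $\cl K$ be the class of finite hypergraphs $\rs G$ such that $\rs X_0\boxp\delta^k\rs G\in\cl C$. It is closed and contains $\rs N_2$.

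We claim that there is a $c$ such that every $\rs G\in\cl K$ has a $c$-colouring. Take a homomorphism $h\colon\rs X_0\boxp\delta^k\rs G\to\rs T$. For every vertex $y$ of $\delta^k\rs G$ there is an $x\in X_0$ with $h(x,y)=\bot$, since otherwise $h(\,\cdot\,,y)$ would be a solution of $\rs X_0$. Colour $y$ by such an $x$. If all entries of a hyperedge had the colour $x$, then $h$ would send an $E$-tuple to $(\bot,\ldots,\bot)$. So $\delta^k\rs G$ has an $|X_0|$-colouring, and $k$ applications of Lemma~\ref{lem:shift}(c) prove the claim.

Now start with $\rs F_0:=\rs N_2$. As long as there is an unsatisfiable $\rs X_d$ with $\rs F_{d-1}[\rs X_d]\in\cl K$, choose one and put $\rs F_d:=\rs F_{d-1}[\rs X_d]$. By the claim and Lemma~\ref{lem:loop}, this process stops, say at $\rs F\in\cl K$. We have $\rs N_2\to\rs F$, and $\rs F[\rs X]\notin\cl K$ for every unsatisfiable $\rs X$. If $\rs X$ is satisfiable, then $\rs F[\rs X]\to\rs F$, and so $\rs F[\rs X]\in\cl K$. Hence the second map is a reduction.
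\end{proof}

It remains to count the resources.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We use the algorithm of Lemma~\ref{lem:alg}. The relation $\sim$ and the hypergraph $\gamma^k\rs Y$ are computable in logarithmic space. Membership in $D_m$ is decided by a recursion of depth $m$ which stores a constant number of elements on each level. This takes space $O(m\log n)$.

For the circuits, we represent $\gamma^j\rs Y$, for $0\leq j\leq k$, by a set of $8$-tuples on $Z\times[8]^j$ together with an equivalence relation $\approx_j$. For $j=0$ these are $E$ and $\approx$. On level $j+1$, the tuples are all $((y,1),\ldots,(y,8))$ with $y\in Z\times[8]^j$. The relation $\approx_{j+1}$ is generated by identifying $(y,i)$ with $(y',i)$ whenever $y\approx_jy'$, and by identifying $(y_1,1),\ldots,(y_8,8)$ for each tuple $(y_1,\ldots,y_8)$ of level $j$. A loop of $\gamma^k\rs Y$ corresponds to a tuple of level $k$ with $\approx_k$-equivalent entries. All of this depends monotonically on the input. Together with $\sim$, we generate $k+2$ equivalence relations, each in depth $O(\log^2n)$. Each of the $m=O(\log n)$ steps from $D_j$ to $D_{j+1}$ takes depth $O(\log n)$. The resulting circuits have polynomial size and are log-space uniform.

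(ii) We prove the statement for every closed class $\cl C$ which solves the promise problem. Both maps of Lemma~\ref{lem:hard} are computable in logarithmic space, so $\cl C$ is $\Ptime$-hard.

Next we check that both maps are computed, up to homomorphic equivalence, by monotone circuits of polynomial size and depth $O(\log^2n)$. The bits of a product $\boxp$ with one fixed factor are constants and copies of input bits. For $\rs F[\rs X]$, provide a copy of $F^{\Lambda(p)}$ for every potential place $p$ of an instance on $[n]$. Compute the equivalence relation given by the places which are present, and declare a tuple to be a hyperedge if it is entrywise equivalent to a hyperedge at such a place. For the shift, take all $8$-tuples as vertices, leaving isolated those which are not hyperedges. This only duplicates vertices and adds isolated ones. It preserves homomorphic equivalence, because $\delta^j(\rs F[\rs X])$ receives a homomorphism from $\rs P_j$ and hence is non-empty.

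Membership in $\cl C$ is invariant under homomorphic equivalence. So there is a constant $b$ with the following property for all $n\geq2$ and $N\geq n^b$. A monotone circuit of depth $\Delta$ for $\cl C$ on $N$ elements yields, after padding with isolated elements, a monotone circuit of depth $\Delta+O(\log^2n)$ for $\CSP(\rs H)$ on $n$ variables. Taking $n=\lfloor N^{1/b}\rfloor$, the theorem of Raz and McKenzie from Section~\ref{sect:horn} gives $\Delta=\Omega(N^{\varepsilon/b})$.
\end{proof}

Corollary~\ref{cor:main} follows, as $\NC$, $\NC^2$, and $\mathrm{DSPACE}(\log n\cdot\log^{(k)}n)$ are closed under log-space reductions.

\section{Discussion}\label{sect:disc}

The $\Ptime$-hardness in Theorem~\ref{thm:main} is tight: the expansion of $\rs H$ by $E=\{0,1\}^8$ is a sandwich of every $(\rs S_k,\rs T)$, and its CSP is $\Ptime$-complete.

The gap cannot be closed by preprocessing the input in the ways customary in the algebraic approach. Say that a reduction $\Phi$ \emph{respects homomorphisms} if $\rs Z\to\rs Z'$ implies $\Phi(\rs Z)\to\Phi(\rs Z')$. The gadget reductions of~\cite{BBKO} have this property.

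\begin{corollary}
If $\PCSP(\rs S_k,\rs T)$ reduces to $\CSP(\rs A)$, for any structure $\rs A$, by a log-space reduction which respects homomorphisms, then $\CSP(\rs A)$ is $\Ptime$-hard.
\end{corollary}
\begin{proof}
The class of all $\rs Z$ with $\Phi(\rs Z)\to\rs A$ is closed and solves the promise problem. It is $\Ptime$-hard by Lemma~\ref{lem:hard}, and it reduces to $\CSP(\rs A)$.
\end{proof}

The proofs of Lemmas~\ref{lem:loop} and~\ref{lem:hard} do not depend on the particular relations of $\rs H$. Replacing $\rs H$ by the template of 3-SAT, with $\bot$ satisfying every clause, gives finite templates all of whose sandwiches are $\NP$-hard. It is the algorithm which does not carry over. It needs a fast test guaranteeing unboundedly many partial solutions with disjoint sets of undefined variables. One of these sets would be a vanishing fraction of the instance, and for 3-SAT the PCP theorem excludes such a test unless $\Ptime=\NP$.

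We close with three problems.
\begin{itemize}
\item[(a)] Does every finite promise CSP in $\Ptime$ have a sandwich whose CSP is in $\Ptime$?
\item[(b)] Can the factor $\log^{(k)}n$ be removed? That is, is there a finite promise CSP solvable in logarithmic space all of whose sandwiches are $\Ptime$-hard?
\item[(c)] Can one recognize from the polymorphisms of a finite promise template whether it has a sandwich whose CSP is in $\NC$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB} K.~Asimi and L.~Barto. Finitely (in)tractable promise constraint satisfaction problems. arXiv:2010.04618.

\bibitem{ABP} P.~Austrin, A.~Bhangale, and A.~Potukuchi. Simplified inapproximability of hypergraph coloring via $t$-agreeing families. Preprint, 2019.

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41(1):153--180, 1994.

\bibitem{Barto} L.~Barto. Promises make finite (constraint satisfaction) problems infinitary. In \emph{Proceedings of LICS}, 2019. arXiv:1909.04878.

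\bibitem{BBKO} L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), Article 28, 2021.

\bibitem{BK} L.~Barto and M.~Kozik. Combinatorial gap theorem and reductions between promise CSPs. In \emph{Proceedings of SODA}, 2022.

\bibitem{BG} J.~Brakensiek and V.~Guruswami. An algorithmic blend of LPs and ring equations for promise CSPs. In \emph{Proceedings of SODA}, 2019.

\bibitem{CV} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control} 70(1):32--53, 1986.

\bibitem{DRS} I.~Dinur, O.~Regev, and C.~Smyth. The hardness of 3-uniform hypergraph coloring. \emph{Combinatorica} 25(5):519--535, 2005.

\bibitem{GP} S.~Guzm\'an-Pro. GMSNP and finite structures. arXiv:2406.13529.

\bibitem{HE} C.~C. Harner and R.~C. Entringer. Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B} 13(3):219--225, 1972.

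\bibitem{JL} N.~D. Jones and W.~T. Laaser. Complete problems for deterministic polynomial time. \emph{Theoret. Comput. Sci.} 3(1):105--117, 1976.

\bibitem{KMZ} A.~Kazda, P.~Mayr, and D.~Zhuk. Small promise CSPs that reduce to large CSPs. \emph{Log. Methods Comput. Sci.} 18(3), 2022.

\bibitem{KO} A.~Krokhin and J.~Opr\v{s}al. An invitation to the promise constraint satisfaction problem. \emph{ACM SIGLOG News} 9(3), 2022. arXiv:2208.13538.

\bibitem{KOWZ} A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna, and S.~\v{Z}ivn\'y. Topology and adjunction in promise constraint satisfaction. \emph{SIAM J. Comput.} 52(1):38--79, 2023.

\bibitem{Mottet24} A.~Mottet. Promise and infinite-domain constraint satisfaction. In \emph{Proceedings of CSL}, 2024.

\bibitem{Mottet25} A.~Mottet. Algebraic and algorithmic synergies between promise and infinite-domain CSPs. arXiv:2501.13740.

\bibitem{PRSSW} M.~Pinsker, J.~Rydval, M.~Sch\"obi, C.~Spiess, and P.~Winkler. Three fundamental questions in modern infinite-domain constraint satisfaction. arXiv:2502.06621.

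\bibitem{RM} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica} 19(3):403--435, 1999.

\bibitem{Reingold} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55(4), Article 17, 2008.

\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
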